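\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\STACK}{\mathbf{Stack}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\title{Quasi-finite flat d\'evissage via cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using cosets of finite open subgroupoids, we give a short proof of the
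d\'evissage theorem of Hall and Rydh for non-representable \'etale and
quasi-finite flat coverings. The proof needs no Hilbert stacks, coarse spaces,
residual gerbes or approximation of stacks.
\end{abstract}
\maketitle

\section{Introduction}

In \cite[Thm.~D$'$]{HR}, Hall and Rydh extended the d\'evissage theorems of
\cite[Thms.~D \& 6.1]{R11} to coverings that are not representable. We will
reprove their result by writing down explicit groupoid presentations for the
\'etale neighborhoods that the d\'evissage requires.

We first fix some notation. Call a morphism \emph{qff} if it is quasi-finite,
flat and of finite presentation. Given an algebraic stack $S$, let $\bE$ be one
of the six $2$-categories
\[
\begin{array}{lll}
\STACK_{\mathrm{repr,sep,fp,\acute{e}t}/S}, &
\STACK_{\mathrm{sep,fp,\acute{e}t}/S}, &
\STACK_{\mathrm{sep}_\Delta,\mathrm{fp,\acute{e}t}/S},\\[2pt]
\STACK_{\mathrm{repr,sep,fp,qff}/S}, &
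\STACK_{\mathrm{sep,fp,qff}/S}, &
\STACK_{\mathrm{sep}_\Delta,\mathrm{fp,qff}/S}.
\end{array}
\]
Each is a full $2$-subcategory of the algebraic stacks of finite presentation
over $S$. The structure morphism is \'etale in the first row and qff in the
second. According to the column, it is representable and separated, is
separated, or has separated diagonal.

\begin{maintheorem}[Hall--Rydh]\label{T:main}
Let $S$ be quasi-compact and quasi-separated, and let $u\colon Y\to X$ be a
faithfully flat (resp.\ faithfully flat and representable) morphism in $\bE$.
Suppose that a full $2$-subcategory $\bD\subseteq\bE$ has the following
properties, for every morphism $f\colon Z'\to Z$ in $\bE$.
\begin{enumerate}
\item[(D1)] If $f$ is \'etale, then $Z\in\bD$ implies $Z'\in\bD$.
\item[(D2)] If $f$ is surjective and proper (resp.\ finite), then $Z'\in\bD$
implies $Z\in\bD$.
\item[(D3)] If $f$ is \'etale, and is an isomorphism over the complement of an
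open substack $U\subseteq Z$ belonging to $\bD$, then $Z'\in\bD$ implies
$Z\in\bD$.
\end{enumerate}
Then $Y\in\bD$ implies $X\in\bD$.
\end{maintheorem}

\begin{proof}
This follows from Theorem~\ref{T:nbhd} by induction. In detail, $u$ factors as
$Y\to Y\times_SX\to X$, a base change of $\Delta_{X/S}$ followed by a base
change of $Y\to S$. Being flat, it therefore has all the properties that
define $\bE$. Theorem~\ref{T:nbhd} gives quasi-compact open substacks
$X=U_1\supseteq\dots\supseteq U_n=\emptyset$ and morphisms
\[
Y\xleftarrow{\;q_r\;}V_r\xrightarrow{\;v_r\;}W_r\xrightarrow{\;p_r\;}U_r,
\]
where $q_r$ is \'etale, $v_r$ is proper and surjective, and $p_r$ is \'etale
and an isomorphism over $U_r\setminus U_{r+1}$. The same theorem shows that
$p_r$ and $v_r$ have the properties defining $\bE$, so $W_r,V_r\in\bE$, and that
$v_r$ is finite if $u$ is representable. Now $\emptyset,V_r\in\bD$ by (D1), and
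$W_r\in\bD$ by (D2). By (D3) and descending induction, $U_r\in\bD$ for all $r$.
\end{proof}

\begin{remark}
In the first row, $u$ is automatically flat. In the second row, flatness is
implicit in the statement of \cite[Thm.~D$'$]{HR}: the proof there applies
\cite[Thm.~6.1]{HR}, which assumes it. It cannot be omitted
(Example~\ref{E:flat}). Our $v_r$ are flat, so (D2) is needed only for flat $f$.
\end{remark}

The only earlier proof known to us in this generality is that of \cite{HR}. It
finds a Nisnevich covering of $X$ inside a Hilbert stack of stacky points. The
algebraicity of that stack is deduced from algebraicity theorems for Hilbert
stacks and Weil restrictions in the separated case \cite{HR15}, by way of a
structure theorem that uses a second Hilbert stack and coarse spaces
\cite[\S\S4--5]{HR}. The covering is then decomposed into \'etale neighborhoods
\cite[\S\S2--3]{HR}. That step uses residual gerbes and the approximation
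theorem of \cite{R16}, which itself rests on the representable d\'evissage.

We use none of these results, and we do not assume the representable case.
Instead, we present $u$ by a morphism of groupoids $Y_\bullet\to X_\bullet$. The
stack $W_r$ is presented by the groupoid whose objects are the finite open
subgroupoids of degree $r$ in the fibers and whose arrows are their cosets.
Marking a point gives $V_r$. The only representability statement needed is the
elementary Lemma~\ref{L:fin}, on finite open subschemes of a quasi-finite
scheme.

Several of the ingredients are old. Finite open subgroupoids are the tool with
which Keel and Mori split a quasi-finite groupoid \cite[\S4]{KM}. The functor in
Lemma~\ref{L:fin} is the one used for separated representable coverings in
\cite[Prop.~6.11]{R13}; see also \cite[Tag 04PB]{SP}. Induction on the size of
the fibers goes back to \cite[\S5.7]{RG} and \cite{R11}. The idea of
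parameterizing proper stacks that are \'etale over $Y$ is due to \cite{HR}, and
our groupoid is modeled on it. That the cosets of the subgroups of a group form
a groupoid under multiplication of subsets is classical. Our contribution is to
carry out this last construction in families, and to observe that it yields the
neighborhoods directly.

\subsection*{Conventions}
Algebraic stacks are as in \cite{SP}. A quasi-finite morphism has quasi-finite
diagonal by definition. A morphism is \'etale if it is flat and locally of
finite presentation with \'etale diagonal. Locally closed subsets carry the
reduced structure. Besides descent and limit arguments for schemes, we use three
standard facts.
\begin{enumerate}
\item[(F1)] (Zariski's Main Theorem.) An algebraic space that is separated and
quasi-finite over an affine scheme $B$ is an open subscheme of a finite
$B$-scheme \cite[Thm.~A.2]{LMB}, \cite[18.12.13]{EGA}.
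\item[(F2)] (Slicing.) A quasi-compact and quasi-separated algebraic stack with
quasi-finite diagonal receives a qff surjection from an affine scheme
\cite[Thm.~7.1]{R11}; see also \cite[Tag 04N0]{SP}.
\item[(F3)] (Flat groupoids.) Let $A_\bullet=(A_1\rightrightarrows A_0)$ be an
\emph{fppf groupoid}, that is, a groupoid in algebraic spaces whose source and
target $s,t$ are flat and locally of finite presentation. Then $A=[A_0/A_1]$ is
algebraic, $A_0\to A$ is an fppf covering and $A_1=A_0\times_AA_0$
\cite[Tags 06DC, 06FI]{SP}.
\end{enumerate}

\section{Finite parts and \'etale morphisms of groupoids}

Let $R\to B$ be a separated qff morphism of algebraic spaces and let $T$ be a
$B$-scheme. A \emph{finite part} of $R_T$ is an open subspace that is finite
over $T$. It is closed in $R_T$ and finite locally free over $T$, so its degree
is a locally constant function on $T$. The symmetric difference of two finite
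parts is again a finite part. Considering the locus where it has degree zero,
we see that
\begin{equation}\label{E:equal}
\text{equality of two finite parts is an open and closed condition on $T$.}
\end{equation}
Let $\Fin(R/B)$ be the functor sending $T$ to the set of finite parts of $R_T$.

\begin{lemma}\label{L:fin}
The functor $F=\Fin(R/B)$ is an algebraic space that is \'etale, separated and
of finite presentation over $B$.
\end{lemma}

\begin{proof}
The functor $F$ is an fppf sheaf whose formation commutes with base change. So
we may assume that $B$ is affine and then, by a limit argument, noetherian. By
\eqref{E:equal}, the diagonal of $F\to B$ is an open and closed immersion. It
suffices to find an \'etale $B$-scheme $I$ of finite type and a morphism
$I\to F$ that is surjective on geometric points. Indeed, for every $T\to F$ the
sheaf $I\times_FT$ is then open in $I\times_BT$, so $I\to F$ is representable,
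\'etale and surjective.

By (F1), $R$ is open in a finite $B$-scheme $\overline R$. Choosing algebra
generators and monic equations for them, we embed $\overline R$ as a closed
subscheme of a finite free $B$-scheme $\widetilde R$. The open and closed
subschemes of $\widetilde R_T$ correspond to idempotents. Writing out $e^2=e$ in
a basis shows that they are represented by a $B$-scheme $J$ of finite type. It
is \'etale, because idempotents lift uniquely modulo nilpotent ideals.

Let $C\subseteq\widetilde R_J$ be the universal open and closed subscheme, and
let $I\subseteq J$ be the complement of the closed image of
$C\cap(\overline R\setminus R)_J$. Then $C\cap\overline R_I$ is a finite part of
$R_I$, and it defines $I\to F$. The geometric fibers of $\widetilde R\to B$ are
discrete, so every geometric point of $F$ lifts to $I$.
\end{proof}

\begin{lemma}\label{L:groupoid}
Let $B_\bullet$ be an fppf groupoid with $B_0$ quasi-compact and with
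quasi-separated quotient $B$. Let $A_\bullet\to B_\bullet$ be a morphism of
groupoids in algebraic spaces such that $A_0\to B_0$ and $A_1\to B_1$ are
\'etale, separated and of finite presentation. Then $A_\bullet$ is an fppf
groupoid, and the morphism of quotients $A\to B$ is \'etale and of finite
presentation with separated diagonal.
\end{lemma}

\begin{proof}
The composite $A_1\xrightarrow{s}A_0\to B_0$ is flat and locally of finite
presentation. Since $A_0\to B_0$ is \'etale, so is $s$; that is, $s$ is flat and
locally of finite presentation. The same holds for $t$. Thus $A$ is algebraic
by (F3). The morphism $A\to B$ is flat, locally of finite presentation and
quasi-compact, because $A_0\to B$ is. The base change of $\Delta_{A/B}$ along
the fppf covering $A_0\times_BA_0\to A\times_BA$ is
\begin{equation}\label{E:diag}
A_1\longrightarrow A_0\times_BA_0=A_0\times_{B_0}B_1\times_{B_0}A_0 .
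\end{equation}
Both sides are \'etale, separated and of finite presentation over $B_1$. Hence
\eqref{E:diag}, and with it $\Delta_{A/B}$, has these three properties.
\end{proof}

\section{The groupoid of cosets}\label{S:cosets}

In this section, $X$ is a quasi-compact and quasi-separated algebraic stack and
$u\colon Y\to X$ is a qff surjection with separated diagonal.

Choose a smooth surjection $X_0\to X$ and, by (F2), a qff surjection
$Y_0\to Y\times_XX_0$, with $X_0$ and $Y_0$ affine. Put $X_1=X_0\times_XX_0$ and
$Y_1=Y_0\times_YY_0$. Then $u$ is presented by a morphism of fppf groupoids
$Y_\bullet\to X_\bullet$.

Let $T$ be a scheme and let $\varphi\colon a\to b$ be an arrow of
$X_\bullet(T)$. Write
\[
Y_a=Y_0\times_{X_0,a}T,\qquad Y_\varphi=Y_1\times_{X_1,\varphi}T .
\]
The arrow $\varphi$ identifies the pull-backs of $Y$ along $a$ and $b$; denote
both by $Y_T$. Then $Y_a\to Y_T$ and $Y_b\to Y_T$ are qff surjections, and
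\[
Y_\varphi=Y_a\times_{Y_T}Y_b .
\]
Thus $s\colon Y_\varphi\to Y_a$ and $t\colon Y_\varphi\to Y_b$ are qff
surjections, and $Y_\varphi\to Y_a\times_TY_b$ is a base change of $\Delta_u$.
In particular, $Y_1\to X_1$ is separated and qff, as is $Y_0\to X_0$.

If $\Gamma$ is a finite part of $Y_\varphi$, its image $\Gamma^{-1}$ under
inversion is a finite part of $Y_{\varphi^{-1}}$. The key observation is that
finite parts can also be multiplied.

\begin{lemma}\label{L:product}
Let $\varphi\colon a\to b$ and $\psi\colon b\to c$ be arrows of $X_\bullet(T)$,
and let $\Gamma\subseteq Y_\varphi$ and $\Gamma'\subseteq Y_\psi$ be finite
parts. Then the image $\Gamma'\Gamma$ of $\Gamma\times_{Y_b}\Gamma'$ under
composition is a finite part of $Y_{\psi\varphi}$.
\end{lemma}

\begin{proof}
Composition is the projection
$Y_a\times_{Y_T}Y_b\times_{Y_T}Y_c\to Y_a\times_{Y_T}Y_c$. It is qff, so
$\Gamma'\Gamma$ is open. The scheme $\Gamma\times_{Y_b}\Gamma'$ is closed in
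$\Gamma\times_T\Gamma'$, hence finite over $T$. It surjects onto
$\Gamma'\Gamma$, which is separated and locally quasi-finite over $T$. So
$\Gamma'\Gamma$ is proper and quasi-finite, hence finite, over $T$.
\end{proof}

Products and inverses commute with base change. On points with values in an
algebraically closed field, they are the usual operations on sets of arrows in a
groupoid. An open subspace is determined by such points, so we may calculate
with finite parts as with sets. In particular, the product is associative and
$(\Gamma'\Gamma)^{-1}=\Gamma^{-1}\Gamma'^{-1}$.

\begin{definition}
A \emph{subgroupoid} over $a\in X_0(T)$ is a finite part $H\subseteq Y_{1_a}$
with $H^{-1}H=H$. Let $H$ and $H'$ be subgroupoids over $a$ and $b$. A
\emph{coset} $\Gamma\colon H\to H'$ over $\varphi\colon a\to b$ is a finite part
$\Gamma\subseteq Y_\varphi$ such that
\begin{equation}\label{E:coset}
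\Gamma^{-1}\Gamma=H,\qquad \Gamma\Gamma^{-1}=H',\qquad \Gamma H=\Gamma .
\end{equation}
\end{definition}

A subgroupoid satisfies $H^{-1}=H$ and $HH=H$, but need not contain all the
identities. Its scheme of objects $\Ob H$ is its preimage under the unit section
$Y_a\to Y_{1_a}$. This section is a closed immersion, so $\Ob H$ is a finite
part of $Y_a$. Let
\[
\langle H,H'\rangle_\varphi=\Ob H\times_{Y_T}\Ob H'\subseteq Y_\varphi
\]
be the open subspace of all arrows over $\varphi$ from $\Ob H$ to $\Ob H'$. We
call $H$ \emph{full} if $H=\langle H,H\rangle_{1_a}$. If $u$ is separated, then
$\Delta_u$ is finite, so $\langle H,H'\rangle_\varphi$ is a finite part.

\begin{lemma}\label{L:cosets}
Subgroupoids and cosets are the objects and arrows of a groupoid, with
composition given by the product. Moreover, for a coset $\Gamma\colon H\to H'$
over $\varphi$:
\begin{enumerate}
\item\label{I:onto} $s(\Gamma)=\Ob H$ and $t(\Gamma)=\Ob H'$; and
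\item\label{I:full} if $H'$ is full, then $\Gamma=\langle H,H'\rangle_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H'\Gamma=\Gamma\Gamma^{-1}\Gamma=\Gamma H=\Gamma$. So $H\colon H\to H$
serves as an identity and $\Gamma^{-1}\colon H'\to H$ as an inverse. If
$\Gamma'\colon H'\to H''$ is a second coset, then
\[
(\Gamma'\Gamma)^{-1}(\Gamma'\Gamma)=\Gamma^{-1}H'\Gamma=H,\qquad
(\Gamma'\Gamma)(\Gamma'\Gamma)^{-1}=\Gamma'H'\Gamma'^{-1}=H'',
\]
and $\Gamma'\Gamma H=\Gamma'\Gamma$. Thus $\Gamma'\Gamma$ is a coset
$H\to H''$.

The identity of an object $y$ lies in $\Gamma^{-1}\Gamma$ exactly when $y$ is the
source of an arrow of $\Gamma$, and similarly for targets. This proves
\eqref{I:onto}, and hence $\Gamma\subseteq\langle H,H'\rangle_\varphi$. For
\eqref{I:full}, let $\beta$ be a geometric point of
$\langle H,H'\rangle_\varphi$, and choose $\gamma\in\Gamma$ with the same source.
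Then $\beta\gamma^{-1}\in H'$ by fullness, so $\beta\in H'\Gamma=\Gamma$.
\end{proof}

\section{\'Etale neighborhoods with proper coverings}

The following theorem is a stratified form of \cite[Thm.~6.1]{HR}. It completes
the proof of Theorem~\ref{T:main}.

\begin{theorem}\label{T:nbhd}
Let $X$ be a quasi-compact and quasi-separated algebraic stack and let
$u\colon Y\to X$ be a qff surjection with separated diagonal. There are
quasi-compact open substacks $X=U_1\supseteq\dots\supseteq U_n=\emptyset$ and,
for $1\le r<n$, $2$-commutative squares
\[
\xymatrix{V_r\ar[r]^{q_r}\ar[d]_{v_r}&Y\ar[d]^u\\ W_r\ar[r]^{p_r}&X}
\]
such that
\begin{itemize}
\item $p_r$ and $q_r$ are \'etale and of finite presentation with separated
diagonal;
\item $v_r$ is a proper qff surjection; and
\item $p_r$ factors through $U_r$ and is an isomorphism over
$U_r\setminus U_{r+1}$.
\end{itemize}
Furthermore,
\begin{enumerate}
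\item\label{I:sep} $p_r$ is representable and separated if $u$ is separated;
\item\label{I:rep} $v_r$ is finite if $u$ is representable; and
\item\label{I:et} $v_r$ is \'etale if $u$ is \'etale.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{S:cosets}. Put $F_1=\Fin(Y_1/X_1)$, and let
$F_0$ be its pull-back along the unit $X_0\to X_1$. Fix $r\ge1$. We omit the
index $r$ from $V$, $W$, $p$, $q$, $v$; the subscripts $0$ and $1$ on $V$ and
$W$ will refer to objects and arrows.

\smallskip
\emph{Step 1: the square.}
Let $W_\bullet(T)$ be the groupoid with
\begin{itemize}
\item objects $(a,H)$, where $a\in X_0(T)$ and $H$ is a subgroupoid over $a$ of
degree $r$, required to be full if $u$ is separated; and
\item arrows $(\varphi,\Gamma)\colon(a,H)\to(b,H')$, where
$\varphi\colon a\to b$ and $\Gamma\colon H\to H'$ is a coset over $\varphi$.
\end{itemize}
Apart from the degree, all the conditions imposed are equalities between finite
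parts. By \eqref{E:equal},
\[
W_0\subseteq F_0\qquad\text{and}\qquad
W_1\subseteq W_0\times_{X_0}F_1\times_{X_0}W_0
\]
are open and closed subfunctors. By Lemma~\ref{L:fin}, each $W_i\to X_i$ is
therefore \'etale, separated and of finite presentation.

Let $V_i\subseteq W_i\times_{X_i}Y_i$ be the universal finite part. Thus
$V_0(T)$ consists of the $(a,H,y)$ with $y\in(\Ob H)(T)$, and $V_1(T)$ of the
$(\varphi,\Gamma,\gamma)$ with $\gamma\in\Gamma(T)$. These are stable under
source and target by Lemma~\ref{L:cosets}\eqref{I:onto}, and under identities,
inverses and composition by definition. So $V_\bullet$ is a groupoid. Since
$V_i$ is open and closed in $W_i\times_{X_i}Y_i$, each $V_i\to Y_i$ is \'etale,
separated and of finite presentation.

Put $W=[W_0/W_1]$ and $V=[V_0/V_1]$. We obtain the square, and
Lemma~\ref{L:groupoid} gives the first assertion. If $u$ is \'etale, then $v$ is
a morphism between \'etale $X$-stacks, which proves \eqref{I:et}.

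\smallskip
\emph{Step 2: the morphism $v$.}
Let $(a,H)\in W_0(T)$. We claim that
\begin{equation}\label{E:fiber}
V\times_WT=[\Ob H/H].
\end{equation}
Stackification commutes with fiber products. So the left side is the stack
associated with the following prestack on $T$-schemes. An object is a pair
$(y,\Gamma)$, where $\Gamma\colon H'\to H$ is an arrow of $W_\bullet$ and $y$ is
a section of $\Ob H'$. A morphism $(y_1,\Gamma_1)\to(y_2,\Gamma_2)$ is an arrow
$y_1\to y_2$ lying in $\Gamma_2^{-1}\Gamma_1$. The objects for which $\Gamma$ is
the identity of $(a,H)$ span the groupoid $H\rightrightarrows\Ob H$. For a
general object, $s\colon\Gamma\to\Ob H'$ is an fppf covering by
Lemma~\ref{L:cosets}\eqref{I:onto}. Locally there is thus a section $\gamma$ of
$\Gamma$ with source $y$, and it is an isomorphism $(y,\Gamma)\to(t(\gamma),H)$.
This proves \eqref{E:fiber}.

Now $\Ob H\to T$ is finite locally free, and it is surjective because $r\ge1$.
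The morphism $H\to\Ob H\times_T\Ob H$ is finite, as both sides are finite over
$T$. Hence $[\Ob H/H]\to T$ is a universally closed qff surjection with finite
diagonal. Since $W_0\to W$ is an fppf covering, $v$ is a proper qff surjection.
If $u$ is representable, then $H\to\Ob H\times_T\Ob H$ is a monomorphism. In
that case $v$ is representable, hence finite, which proves \eqref{I:rep}.

\smallskip
\emph{Step 3: the morphism $p$.}
As in \eqref{E:diag}, the diagonal of $p$ is fppf-locally
\[
\delta\colon W_1\longrightarrow W_0\times_XW_0 .
\]
The fiber of $\delta$ over $(H,\varphi,H')$ is the set of cosets $H\to H'$ over
$\varphi$. If $u$ is separated, then Lemma~\ref{L:cosets}\eqref{I:full}
identifies $W_1$ with the locus where the finite part
$\langle H,H'\rangle_\varphi$ satisfies \eqref{E:coset}. So $\delta$ is an open
and closed immersion by \eqref{E:equal}, which proves \eqref{I:sep}.

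For a geometric point $a$ of $X_0$, let $\rho(a)\ge1$ be the length of the finite
scheme $Y_{1_a}$. Let $U_r\subseteq X$ be the image of the open and closed
subspace of $F_0$ on which the degree is at least $r$. Thus $x\in U_r$ if and
only if $\rho(a)\ge r$ for some $a$ above $x$. Since $F_0$ is quasi-compact and
smooth over $X$, the $U_r$ are quasi-compact and open, and are empty for large
$r$. Clearly $U_1=X$, and $p$ factors through $U_r$.

Let $Z=U_r\setminus U_{r+1}$. Above $Z$ we have $\rho\le r$, so a subgroupoid of
degree $r$ must be all of $Y_{1_a}$. The geometric points of $W_0$ above $Z$ are
therefore exactly the pairs $(a,Y_{1_a})$ with $a$ above $Z$ and $\rho(a)=r$.
There is such a pair above each point of $Z$, so $p$ is surjective over $Z$.
Between two such pairs there is exactly one coset over any given
$\varphi\colon a\to b$. Indeed, $Y_\varphi$ is a coset because it surjects onto
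$Y_a$ and $Y_b$, and it is the only one by
Lemma~\ref{L:cosets}\eqref{I:full}. So over $Z$ the \'etale morphism $\delta$ is
bijective on geometric points, hence an isomorphism. Thus $W\times_XZ\to Z$ is
a surjective \'etale monomorphism, that is, an isomorphism.
\end{proof}

\begin{example}\label{E:flat}
Theorem~\ref{T:main} fails if $u$ is merely surjective. Let $A=\mathbb{C}[[x]]$,
with fraction field $K$. Take $S=\Spec A$ and
$\bE=\STACK_{\mathrm{repr,sep,fp,qff}/S}$, whose objects are schemes. Say that
$Z\in\bD$ if every point of $Z_K$ that specializes to the closed fiber has
residue field $K$. The local rings at points of the closed fiber are complete
with residue field $\mathbb{C}$, so \'etale morphisms induce isomorphisms on
them. This gives (D1) and (D3). Condition (D2) holds because specializations
lift along finite surjections. Now consider the evident surjection
\[
Y=S\amalg\Spec K(\sqrt x)\longrightarrow X=\Spec A[y]/(y^3-xy)
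\]
in $\bE$. We have $Y\in\bD$, but $X\notin\bD$.
\end{example}

\section{Applications}

Theorem~\ref{T:nbhd} also recovers two further results of \cite{HR}. Neither is
needed for Theorem~\ref{T:main}.

\begin{remark}
The morphism $\coprod_rW_r\to X$ is a Nisnevich covering, since $p_r$ is an
isomorphism over the $r$th stratum. If $u$ is separated, then
$V_r\to Y\times_XW_r$ is an open immersion by \eqref{E:fiber} and fullness, so
$q_r$ is representable and separated. Taking the disjoint union of our squares
thus gives all of \cite[Thm.~6.1]{HR}. We do not recover the algebraicity of the
Hilbert stack of stacky points \cite[Thm.~5.1]{HR}.
\end{remark}

The second result is the induction principle \cite[Thm.~E]{HR}. The hypothesis
made there, that $\bD$ is stable under open immersions, is not required.

\begin{corollary}
Let $S$ be quasi-compact and quasi-separated with quasi-finite diagonal, and let
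$\bE=\STACK_{\mathrm{sep}_\Delta,\mathrm{fp,qff}/S}$. One may replace
$\mathrm{sep}_\Delta$ by $\mathrm{repr,sep}$ if $S$ has separated diagonal, and
$\mathrm{qff}$ by $\mathrm{\acute{e}t}$ if $S$ is Deligne--Mumford. Let
$\bD\subseteq\bE$ be a full $2$-subcategory that satisfies \textup{(D3)} and
contains the target of every finite surjection in $\bE$ whose source is an
affine scheme. Then $\bD=\bE$.
\end{corollary}

\begin{proof}
Let $X\in\bE$. Choose a qff surjection $u\colon Y\to X$ with $Y$ affine, \'etale
in the Deligne--Mumford case. It is representable, and it is separated if $X$
has separated diagonal. Theorem~\ref{T:nbhd} gives finite locally free
surjections $v\colon V\to W$ in $\bE$, one for each $r$. As $\emptyset\in\bD$, it
suffices by (D3) to show that each $W$ lies in $\bD$.

Suppose first that $X$ has separated diagonal. Then $V\to X$ is representable
and separated, hence so is $V\to Y$, and $V$ is quasi-affine by (F1). Let
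$w\in|W|$. By prime avoidance, there is a function $f$ on $V$ whose
non-vanishing locus $V_f$ is affine and contains the finite set $v^{-1}(w)$. The
norm of $f$ is invertible on an open neighborhood $W'$ of $w$; take $W'$ to be
its whole non-vanishing locus. Then $v^{-1}(W')$ is a principal open subset of
$V_f$, so $W'\in\bD$. Finitely many such $W'$ cover $W$, and $W\in\bD$ by (D3).

In general, $V$ has separated diagonal, because $V\to Y$ does. Since
$V\times_WV\to V$ is finite, it follows that $V\times_WV\to V\times V$ is
separated. So $W$ has separated diagonal, and $W\in\bD$ by the first case.
\end{proof}

\end{document}
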